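\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\hd{\dim_{\rm H}}
\def\pd{\dim_{\rm P}}
\def\bd{\overline{\dim}_{\rm B}}

\begin{document}

\title[Finite intersections of invariant sets]{Finiteness of the intersections of $\times p$ and $\times q$-invariant sets for almost every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

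\begin{abstract}
Let $A,B\subset[0,1]$ be closed sets invariant under $\times p\bmod 1$ and $\times q\bmod 1$, where $\log p/\log q\notin\Q$, and suppose that $s=\hd A+\hd B<1$. By a theorem of Shmerkin and Wu, all the sets $(uA+v)\cap B$ have dimension zero. We prove that they are finite, of uniformly bounded cardinality, for all $v$ and all $u$ outside a set of packing dimension less than one. This implies the Shmerkin--Wu theorem in the range $s<1$. For almost every $u$ and all $v$, at most $1/(1-s)$ points of the intersection are affinely independent over $\Q$, and this bound can be attained. It follows that, after an affine change of coordinates with typical slope, Furstenberg's conjecture on orbit closures has only countably many exceptions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}

For an integer $m\ge2$, let $T_m$ be the map $x\mapsto mx\bmod 1$. Throughout the paper, $p,q\ge2$ are integers with $\log p/\log q\notin\Q$, the sets $A,B\subset[0,1]$ are non-empty and closed, $T_pA\subset A$, $T_qB\subset B$, and
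$$s=\hd A+\hd B.$$
The following theorem was conjectured by Furstenberg \cite{F70}.

\begin{theorem}[Shmerkin \cite{Shmerkin}, Wu \cite{Wu}]\label{thm SW}
For all real $u$ and $v$,
$$\bd\,(uA+v)\cap B\le\max\{0,s-1\}.$$
\end{theorem}

A third proof of the conjecture was found by Austin \cite{Austin}. Corso and Shmerkin \cite{CS} extended the theorem to several pairwise independent bases, and Shmerkin and Usuki \cite{SU} to non-homogeneous self-similar sets whose ratios satisfy a Diophantine condition.

This paper is about the range $s<1$. Here the expected dimension $s-1$ is negative, and the intersections should be much smaller than a general set of dimension zero. Indeed, writing $\mathcal O_m(x)$ for the $T_m$-orbit of $x \bmod 1$, Furstenberg \cite{F70} also conjectured that
\begin{equation}\label{eq orbit}
\hd\overline{\mathcal O_p(x)}+\hd\overline{\mathcal O_q(x)}\ge1
\end{equation}
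for all irrational $x$, which means that $A\cap B\subset\Q$ when $s<1$. The exceptions to \eqref{eq orbit} are known to form a set of dimension zero \cite{Wu}, but not known to be countable.

The natural goal is to show that $(uA+v)\cap B$ is \emph{finite} when $s<1$. Yu \cite{Yu} proved that these sets are sparse, a property that uncountable sets can have. If $s<1/2$, finiteness is easy for typical $u$: the slopes spanned by pairs of points of $A\times B$ form a set of dimension at most $2s$, and for any other $u$ each intersection has at most one point. For $1/2\le s<1$ this argument gives nothing, and we know of no earlier result giving finiteness for almost every $u$ and all $v$. The difficulty lies in the word ``all'': the intersection is empty for almost every $v$, and the question concerns the worst translation. Related questions on the fibres of coding maps of overlapping self-similar sets are studied in \cite{SX}.

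\subsection{Statements of results}

For $k\ge2$, let
$$E_k=\{u\neq0:\ \sharp\,\big((uA+v)\cap B\big)\ge k\ \text{ for some }v\in\R\}.$$
We write $\pd$ for packing dimension.

\begin{theorem}\label{main theorem 1}
Assume that $s<1$. For every $\epsilon>0$ there is $k$ such that
$$\pd E_k\le s+\epsilon.$$
In particular, there is $k=k(A,B)$ such that for Lebesgue almost every $u$,
$$\sharp\,\big((uA+v)\cap B\big)<k\quad\text{for all }v\in\R,$$
and the slopes $u$ for which some intersection is infinite form a set of packing dimension at most $s$.
\end{theorem}

For points with no rational relations we obtain an explicit bound. Real numbers $y_1,\dots,y_k$ are \emph{affinely independent over $\Q$} if $y_2-y_1,\dots,y_k-y_1$ are linearly independent over $\Q$. Let $E_k^*$ be the set of $u\ne0$ for which some $(uA+v)\cap B$ contains $k$ such numbers.

\begin{theorem}\label{main theorem 2}
Assume that $s<1$. For every $k\ge2$,
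$$\pd E_k^*\le\max\{0,\ 2s-1,\ 2-k(1-s)\}.$$
In particular, $E_k^*$ is Lebesgue null if $k>1/(1-s)$, and the slopes for which some intersection is uncountable form a set of packing dimension at most $\max\{0,2s-1\}$.
\end{theorem}

The threshold $1/(1-s)$ is sharp: for every $k\ge 2$ there are $A,B$ with $k=1/(1-s)$ and $E_k^*=\R\setminus\{0\}$ (Proposition \ref{prop sharp}).

Magnifying an intersection moves its slope along an irrational rotation, as Furstenberg observed. Theorem \ref{main theorem 1} therefore has a consequence for \emph{every} slope.

\begin{corollary}\label{cor every slope}
Assume that $s<1$. There is $k=k(A,B)$ such that, for every $u\ne0$ and $m\ge1$, the following holds for all $n\in\N$ outside a set of density zero. For every $v$, no interval of length $q^{-n}$ contains $k$ points of $(uA+v)\cap B$ at mutual distances at least $q^{-n-m}$.
\end{corollary}

The corollary bounds the upper box dimension of every intersection by $O(\log k)/m$. Since $k$ does not depend on $m$, it contains Theorem \ref{thm SW} for $s<1$. The next corollary concerns an affine version of \eqref{eq orbit}.

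\begin{corollary}\label{cor orbit}
For Lebesgue almost every $u$ and every $v$, the inequality
$$\hd\overline{\mathcal O_p(x)}+\hd\overline{\mathcal O_q(ux+v)}\ge1$$
holds for all but countably many $x\in\R$.
\end{corollary}

\begin{remark}
(1) The condition $s<1$ is needed. If $s>1$, Marstrand's theorem \cite{Marstrand} gives intersections of positive dimension for almost every $u$. For $s=1$, take $B=[0,1]$ and $A$ infinite of dimension zero.

(2) We do not prove finiteness for every $u$, and in particular not for $u=1$. Nor do we know whether the bound $s$ in Theorem \ref{main theorem 1} can be lowered. Suppose that $A/p\subset A$ and that $B$ contains $b+cp^{-n}$ for infinitely many $n$, where $c\ne0$. Then every slope $c/a$, $a\in A\setminus\{0\}$, admits an infinite intersection. So a bound below $\hd A$ would require excluding each individual configuration of this kind.
\end{remark}

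\subsection{Strategy of the proof}

We regard $d+1$ points of an intersection as a single point in higher dimension. Their differences give vectors $x,y\in\R^d$ with $y=ux$, where $x$ lies in a $\times p$-invariant set $\bA$ and $y$ in a $\times q$-invariant set $\bB$. It suffices to bound the dimension of the intersection of $\bA\times\bB$ with the manifold $\{(x,ux)\}$. Its tangent space is $\{(\xi,\eta):\eta-u\xi\in\R x\}$, so we are led to a linear slicing problem. The theorem of \cite{CS} does not apply to it, since each base occurs $d$ times, and rational subspaces are real obstructions.

When the coordinates of $x$ are linearly independent over $\Q$, we show that these obstructions contribute at most $\max\{0,2s-1\}$. From large slices we build a stationary process, in the manner of Furstenberg's CP-processes \cite{F70,Wu}. We factor out the directions in which its projection is saturated. In the quotient, Hochman's inverse theorem produces many super-exponentially accurate integer relations. This step follows the scheme of Hochman \cite{H14,H15}; see \cite{JR} for ergodic measures and \cite{CS} for the role of unsaturation in slicing. The relations bound the entropy of the slices, and Theorem \ref{main theorem 2} follows.

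It remains to treat many points which span a $\Q$-affine space of bounded dimension $d$. Such a configuration is determined by $d+1$ of its points, so the vectors $x$ which occur in $A$ form a set of dimension at most $(d+1)\hd A$. We show that for a large configuration in general position the base point costs almost nothing, and the dimension is at most $d(\hd A+\epsilon)$. This is a statement of arithmetic Kakeya type (compare \cite{KT}). The reason is that one block of digits of the base point can be used to decode many different blocks of digits of $x$.

\subsection{Organization of the paper}

Section \ref{sec notation} contains notation and Hochman's theorem. In Section \ref{sec process} we state the linear slicing estimate and construct the process, whose entropy is studied in Section \ref{sec growth}. Theorem \ref{main theorem 2} is proved in Section \ref{sec proof 2}. Rational configurations are treated in Section \ref{sec patterns}, and Theorem \ref{main theorem 1} is proved in Section \ref{sec proof 1}. Section \ref{sec remaining} contains the corollaries and the example.

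\section{Notation and preliminaries}\label{sec notation}

\subsection{Sets and dimensions}

Logarithms are in base $2$, except in Section \ref{sec patterns}. Let $\cD_n$ be the partition of Euclidean space into dyadic cubes of side $2^{-n}$, and $N_n(E)$ the number of these cubes meeting $E$. For a vector $y$ we put $[y]_n=\lfloor2^ny\rfloor$, coordinatewise. For a linear subspace $S$, we denote by $\pi_S$ the orthogonal projection with \emph{kernel} $S$.

A countable union of sets of upper box dimension at most $t$ has packing dimension at most $t$. By \cite{F67}, $\bd A=\hd A$ and $\bd B=\hd B$.

We call $\bA\subset\R^d$ a \emph{$p$-set} if it is non-empty and closed, $\bA+\Z^d=\bA$ and $p\bA\subset\bA$. For example, $A+\Z$ is a $p$-set. Box dimensions of a $p$-set and of its projections always refer to $\bA\cap[0,1]^d$.

\subsection{Entropy}

We use $H(\cdot|\cdot)$ and $I(\cdot\,;\cdot|\cdot)$ for conditional entropy and mutual information, and $H(\mu,\cD_n)$ for the entropy of a measure with respect to $\cD_n$. We say that some data \emph{almost determine} a discrete random variable if they confine it to $O(1)$ values. Its conditional entropy given the data is then $O(1)$. In particular, isometries and perturbations of size $O(2^{-n})$ change $H(\mu,\cD_n)$ by $O(1)$.

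We use Fano's inequality in the following form. If $Z$ takes $M$ values and can be guessed from $Z'$ with error probability at most $r$, then
\begin{equation}\label{eq Fano}
H(Z|Z')\le2\sqrt r+r\log M.
\end{equation}

For a probability measure $\lambda$ on $\R^e$, the \emph{component} $\lambda^{y,i}$ is the normalized restriction of $\lambda$ to the cube of $\cD_i$ containing $y$, rescaled to $[0,1)^e$. If $\lambda$ is supported in a fixed bounded set, then
\begin{equation}\label{eq multiscale}
\sum_{i<T}\int H(\lambda^{y,i},\cD_m)\,d\lambda(y)=mH(\lambda,\cD_T)+O(m^2).
\end{equation}
For a subspace $V$, a measure $\lambda$ is \emph{$(V,\tau)$-concentrated} if it gives mass at least $1-\tau$ to the $\tau$-neighbourhood of a translate of $V$. It is \emph{$(V,\tau,m)$-saturated} if
$$H(\lambda,\cD_m)\ge H(\pi_V\lambda,\cD_m)+(\dim V-\tau)m.$$

\begin{theorem}[Hochman {\cite[Theorem 2.8]{H15}}]\label{thm Hochman}
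For $R,\tau>0$ and $m\in\N$ there is $\kappa>0$ such that the following holds for all large $T$. Let $\lambda,\nu$ be probability measures on $[-R,R]^e$ with
$$H(\lambda*\nu,\cD_T)<H(\lambda,\cD_T)+\kappa T.$$
Then there are subspaces $V_0,\dots,V_T$ with the following property. If $i$ is uniform in $\{0,\dots,T\}$, $y\sim\lambda$ and $z\sim\nu$, then with probability greater than $1-\tau$ the component $\lambda^{y,i}$ is $(V_i,\tau,m)$-saturated and $\nu^{z,i}$ is $(V_i,\tau)$-concentrated.
\end{theorem}

\section{Linear slices and a stationary process}\label{sec process}

\subsection{The linear slicing estimate}

Let $\bA$ be a $p$-set and $\bB$ a $q$-set in $\R^d$, and put $K=(\bA\times\bB)\cap[0,1]^{2d}$. For $0\le w\le d$, let $\Delta_w$ be the maximum of
$$\bd\,\Pi(\bA)+\bd\,\Pi(\bB)$$
over the coordinate projections $\Pi:\R^d\to\R^w$. Thus $\Delta_0=0$. Define
$$\Gamma(\bA,\bB)=\max\Big\{\max_{0\le w<d}(\Delta_w-w),\ \Delta_d-d+1\Big\}.$$
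For a line $L\subset\R^d$ through the origin, let
$$M_n(L)=\sup N_n\big\{(\xi,\eta)\in K:\ {\rm dist}(\alpha\xi+\beta\eta,\,L+c)\le2^{-n}\big\},$$
the supremum being over $\alpha\in[1,p]$, $\beta\in[1,q]$ and $c\in\R^d$. Put
$$\gamma(L)=\limsup_{n\to\infty}\frac1n\log M_n(L).$$

\begin{proposition}\label{prop linear}
If $L$ lies in no proper rational subspace of $\R^d$, then $\gamma(L)\le\Gamma(\bA,\bB)$.
\end{proposition}

The proof is completed in Section \ref{sec proof 2}.

\subsection{Construction of the process}

Let $\Omega$ be the compact space of sequences $(\alpha_j,\beta_j,\xi_j,\eta_j)_{j\in\Z}$ in $[1,p]\times[1,q]\times K$ such that, for all $j$,
\begin{align*}
p_j&:=2\alpha_j/\alpha_{j+1}\in\{1,p\},& a_j&:=p_j\xi_j-\xi_{j+1}\in\{0,\dots,p_j-1\}^d,\\
q_j&:=2\beta_j/\beta_{j+1}\in\{1,q\},& b_j&:=q_j\eta_j-\eta_{j+1}\in\{0,\dots,q_j-1\}^d.
\end{align*}
Let $\sigma$ be the shift on $\Omega$. We call $(\alpha_j,\beta_j)$ the \emph{phases} and $\omega_j=(a_j,b_j)$ the \emph{digits}, and write $\omega_{[i,j)}=(\omega_i,\dots,\omega_{j-1})$. Let $\cR$ be the $\sigma$-algebra generated by all the phases, and let $\cF_j$ be generated by $\cR$ and the digits $\omega_i$, $i<j$.

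Put $X_j=\alpha_j\xi_j+\beta_j\eta_j$ and
$$P_n=p_0\cdots p_{n-1}\xi_0-\xi_n,\qquad Q_n=q_0\cdots q_{n-1}\eta_0-\eta_n.$$
The products $p_0\cdots p_{n-1}=2^n\alpha_0/\alpha_n$ and $q_0\cdots q_{n-1}=2^n\beta_0/\beta_n$ are comparable to $2^n$. The vectors $P_n,Q_n$ are integral, of norm $O(2^n)$. Given $\cR$, the pair $(P_n,Q_n)$ and the word $\omega_{[0,n)}$ determine each other. Moreover,
\begin{equation}\label{eq renormalization}
2^nX_0=G_n+X_n,\qquad\text{where }G_n=\alpha_nP_n+\beta_nQ_n.
\end{equation}

For a $\sigma$-invariant probability measure $\PP$ on $\Omega$ and a subspace $S\subset\R^d$, define
$$h=H(\omega_0|\cF_0),\qquad\gamma_S=H(\omega_0|\cF_0,\pi_SX_0),\qquad\delta_S=h-\gamma_S.$$
By the chain rule and \eqref{eq renormalization},
\begin{equation}\label{eq rates}
H(\omega_{[0,n)}|\cF_0)=hn,\qquad H(\omega_{[0,n)}|\cF_0,\pi_SX_0)=\gamma_Sn.
\end{equation}
By martingale convergence, $H(\omega_{[0,n)}|\cR)=hn+o(n)$, that is,
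\begin{equation}\label{eq past}
I(\omega_{[0,n)};\cF_0|\cR)=o(n).
\end{equation}

\begin{lemma}\label{lemma process}
There is an ergodic $\PP$ with $\gamma_L\ge\gamma(L)$.
\end{lemma}

\begin{proof}
Let $n$ run along a sequence realizing $\gamma(L)$, and choose $\alpha,\beta,c$ attaining $M_n(L)$. Extend $(\alpha,\beta)$ to one forward sequence of phases. Every point of the set defining $M_n(L)$ starts a forward sequence with these phases, and $\omega_{[0,n)}$ determines the point up to $O(2^{-n})$. Pick one sequence for each word that occurs, and let $\PP_n$ be uniform on these sequences. Then
$$H_{\PP_n}(\omega_{[0,n)})\ge\log M_n(L)-O(1).$$
Along a subsequence, $\overline\PP_n=\frac1n\sum_{j<n}\sigma^j\PP_n$ converges to an invariant measure on forward sequences. Let $\PP$ be its two-sided extension.

Fix $m$. Let $\mathcal P$ be a finite partition depending on the forward phases and on $\omega_{[0,m)}$, with $\PP$-null boundaries. Let $\cQ$ be a partition of $\R^d$ into congruent cubes whose boundaries are null for the law of $\pi_LX_0$. Conditional entropy is concave in the measure, and the phases are deterministic under $\PP_n$. Hence
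$$H_{\overline\PP_n}\big(\omega_m\big|\mathcal P,\cQ(\pi_LX_m)\big)\ge\frac1n\sum_{j=m}^{n+m-1}\Big(H_{\PP_n}(\omega_j|\omega_{[0,j)})-H_{\PP_n}\big(\cQ(\pi_LX_j)\big|\omega_{[0,j)}\big)\Big).$$
Under $\PP_n$, the word $\omega_{[0,j)}$ determines $\pi_LX_j$ up to $2^{j-n}$, by \eqref{eq renormalization}. Since $\cQ$ has null boundaries, \eqref{eq Fano} shows that the subtracted terms have average $o(1)$. In the limit we obtain
$$H_\PP\big(\omega_m\big|\mathcal P,\cQ(\pi_LX_m)\big)\ge\gamma(L).$$
Refining $\mathcal P$ and $\cQ$ and letting $m\to\infty$ gives $\gamma_L\ge\gamma(L)$.

The phases and digits generate the Borel $\sigma$-algebra. By the ergodic theorem for $\sigma^{-1}$, invariant sets therefore belong to $\cF_0$ modulo null sets. So $\gamma_L$ is the average of its values on the ergodic components of $\PP$, and some component has the required property.
\end{proof}

From now on $\PP$ is this ergodic measure.

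\subsection{The distribution of the slope}

The independence of $p$ and $q$ enters the proofs of our two theorems only through the next lemma.

\begin{lemma}\label{lemma slope}
For every interval $J$ we have $\PP(\beta_0/\alpha_0\in J)=O(|J|)$.
\end{lemma}

\begin{proof}
The law of $(\log_p\alpha_0,\log_q\beta_0)$ on $\R^2/\Z^2$ is invariant under translation by $(1/\log p,1/\log q)$. This element has infinite order, so the closed group it generates contains a circle $\{(at,bt):t\in\R\}$ with $(a,b)\in\Z^2\setminus\{0\}$. Since $b\log q-a\log p\ne0$, the strip $\{(x,y)\in[0,1]^2:q^y/p^x\in J\}$ meets each coset of the circle in length $O(|J|)$.
\end{proof}

\subsection{Entropy of projections}

Let $\mu$ be the conditional law of $X_0$ given $\cF_0$. It is a random measure, and $\mu\circ\sigma^j$ is the conditional law of $X_j$ given $\cF_j$. We write $H_j$ and $I_j$ for entropy and information computed with $\PP(\cdot|\cF_j)$; these are random variables.

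\begin{lemma}\label{lemma projections}
Let $S\subset\R^d$ be a subspace.
\begin{itemize}
\item[(1)] For every $\epsilon>0$ there are a neighbourhood $\mathcal U$ of $S$ in the Grassmannian and random variables $f_n\ge0$ with $\E f_n=o(n)$ such that, almost surely,
$$H(\pi_{S'}\mu,\cD_n)\ge(\delta_S-\epsilon)n-f_n\quad\text{for all }S'\in\mathcal U.$$
\item[(2)] We have $\frac1nH(\pi_S\mu,\cD_n)\to\delta_S$ in $L^1$, and $H([\pi_SX_0]_n|\cR)=\delta_Sn+o(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a partition $\cQ$ into small cubes, with boundaries null for the law of $\pi_SX_0$, such that $I(\cQ(\pi_SX_0);\omega_0|\cF_0)>\delta_S-\epsilon$. Let $M$ be the number of cubes which $\pi_SX_0$ can visit. Let $r$ be the conditional probability, given $\cF_0$, that $\pi_SX_0$ is within $\tau$ of the boundary of a cube. For small $\tau$, the function
$$f=I_0(\cQ(\pi_SX_0);\omega_0)-2\sqrt r-r\log M$$
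has mean greater than $\delta_S-\epsilon$.

Let $Z=[\pi_{S'}X_0]_n$. By \eqref{eq renormalization}, $Z$ and $\cF_j$ determine $\pi_SX_j$ up to $O(2^{j-n}+\|\pi_S-\pi_{S'}\|)$. This is less than $\tau$ if $S'$ is close to $S$ and $j<n-m$, for a suitable constant $m$. In that case \eqref{eq Fano} gives $I_j(Z;\omega_j)\ge f\circ\sigma^j$. Hence
$$H(\pi_{S'}\mu,\cD_n)\ge I_0(Z;\omega_{[0,n)})=\sum_{j<n}\E\big[I_j(Z;\omega_j)\big|\cF_0\big]\ge\E\Big[\sum_{j<n-m}f\circ\sigma^j\,\Big|\,\cF_0\Big].$$
The mean ergodic theorem now gives (1).

Given $\cR$, the word $\omega_{[0,n)}$ almost determines $[\pi_SX_0]_n$. By \eqref{eq rates},
$$\E H(\pi_S\mu,\cD_n)\le I(\pi_SX_0;\omega_{[0,n)}|\cF_0)+O(1)=\delta_Sn+O(1).$$
Together with (1), this gives convergence in $L^1$. The last assertion follows from \eqref{eq past}.
\end{proof}

\section{Entropy growth in an unsaturated quotient}\label{sec growth}

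In this section, $S$ is a proper subspace of $\R^d$ such that
\begin{equation}\label{eq unsaturated}
\gamma_{S'}<\gamma_S+\dim S'-\dim S\quad\text{for every subspace }S'\supsetneq S.
\end{equation}
We identify $S^\perp$ with $\R^e$, and write $Y_j=\pi_SX_j$, $\lambda=\pi_S\mu$ and $\delta=\delta_S$. Our aim is the following.

\begin{proposition}\label{prop hidden}
For every integer $C\ge1$,
$$H\big(P_n,Q_n\,\big|\,\cR,[\pi_SG_n]_{Cn}\big)\ge\gamma_Sn-o(n).$$
\end{proposition}

We first show that convolution increases the entropy of $\lambda$.

\begin{lemma}\label{lemma local growth}
For every $\epsilon>0$ there is $\kappa>0$ such that, for all large $T$, the following holds outside an event of probability at most $\epsilon$. Every probability measure $\nu$ on $[0,1)^e$ with $H(\nu,\cD_T)\ge\epsilon T$ satisfies
$$H(\lambda*\nu,\cD_T)\ge H(\lambda,\cD_T)+\kappa T.$$
\end{lemma}

\begin{proof}
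By \eqref{eq unsaturated}, $\delta_{S+V}+\dim V>\delta$ for every non-zero subspace $V\subset\R^e$. By Lemma \ref{lemma projections} and compactness of the Grassmannians, there are $\epsilon_0>0$ and $f_m\ge0$, with $\E f_m=o(m)$, such that
$$H(\lambda,\cD_m)\ge\delta m-f_m,\qquad H(\pi_V\lambda,\cD_m)+m\dim V\ge(\delta+\epsilon_0)m-f_m\quad\text{for all }V\ne0.$$
Put $g_i(V)=\int H(\pi_V\lambda^{y,i},\cD_m)\,d\lambda(y)$. Given $\cF_0$, the word $\omega_{[0,i)}$ almost determines $[Y_0]_i$. Therefore
$$g_i(V)\ge H_0\big([\pi_VY_0]_{i+m}\big|\omega_{[0,i)}\big)-O(1)\ge\E\big[H(\pi_V\lambda,\cD_m)\circ\sigma^i\big|\cF_0\big]-O(1).$$
So there are $f_{m,i}\ge0$, with $\E f_{m,i}=o(m)$ uniformly in $i$, such that
\begin{equation}\label{eq components}
g_i(0)\ge\delta m-f_{m,i},\qquad g_i(V)+m\dim V\ge(\delta+\epsilon_0)m-f_{m,i}\quad(V\ne0).
\end{equation}
By \eqref{eq multiscale}, $\frac1T\sum_{i<T}\E g_i(0)\to\delta m$ as $T\to\infty$. With the first inequality in \eqref{eq components}, this gives
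\begin{equation}\label{eq concentration}
\limsup_{T\to\infty}\frac1T\sum_{i<T}\E|g_i(0)-\delta m|=o(m).
\end{equation}
Call a level $i$ \emph{bad} if $g_i(V)+m\dim V-g_i(0)\le\epsilon_0m/2$ for some $V\ne0$. Fix a small $\tau>0$. By \eqref{eq components}, \eqref{eq concentration} and Markov's inequality, we can fix a large $m$ with the following property: for large $T$, outside an event of probability at most $\epsilon$, at most $\tau T$ of the levels $i<T$ are bad.

Let $\kappa$ be given by Theorem \ref{thm Hochman} for $\tau^2$ and $m$. Suppose that we are outside the exceptional event and that $H(\lambda*\nu,\cD_T)<H(\lambda,\cD_T)+\kappa T$. For all but $O(\tau T)$ levels $i$, the conclusion of that theorem holds with probability at least $1-\tau$ given $i$. At such a level, averaging the saturation inequality gives
$$g_i(V_i)+m\dim V_i-g_i(0)\le O(\tau m)\le\epsilon_0m/2,$$
so either $i$ is bad or $V_i=0$. Consequently a random component $\nu^{z,i}$ is $(\{0\},\tau)$-concentrated with probability $1-O(\tau)$. Such a component has entropy $O(1)$ with respect to $\cD_l$, where $l=\lfloor\log(1/\tau)\rfloor$. By \eqref{eq multiscale},
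$$H(\nu,\cD_T)=O(T/l+\tau T+l),$$
which is less than $\epsilon T$ if $\tau$ is small and $T$ is large.
\end{proof}

In the next lemma the two summands need not be independent.

\begin{lemma}\label{lemma global growth}
For every $\epsilon>0$ there is $\kappa>0$ such that the following holds for all large $N$. If $\cE$ is a $\sigma$-algebra with $\cR\subset\cE\subset\cF_0$, and $Z$ is $\cF_0$-measurable with values in $[0,1)^e$, then
$$H([Z+Y_0]_N|\cE)\ge\delta N+\kappa\big(e^{-1}H([Z]_N|\cE)-4\epsilon N\big).$$
\end{lemma}

\begin{proof}
Take $\kappa$ from Lemma \ref{lemma local growth} and fix a large $T$. Below, $j$ runs over the multiples of $T$ in $[0,N-T]$. All estimates are uniform in $\cE$ and $Z$, and the terms $O(1)$ do not depend on $T$.

Let $\cE_j\subset\cF_j$ be generated by $\cE$, $[Z]_j$ and $\omega_{[0,j)}$. Put $Z_j=2^jZ-[Z]_j$, and let $\nu_j$ be the law of $Z_j$ given $\cE_j$. By \eqref{eq renormalization}, the difference $2^j(Z+Y_0)-(Z_j+Y_j)$ is $\cE_j$-measurable. Thus $\cE_j$ almost determines $[Z+Y_0]_j$, and
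\begin{equation}\label{eq chain}
H([Z+Y_0]_N|\cE)\ge\sum_j\big(H([Z_j+Y_j]_T|\cE_j)-O(1)\big).
\end{equation}

Let $\chi_j$ and $\chi_j'$ be the laws of $\omega_{[j,j+T)}$ given $\cF_j$ and given $\cE_j$. We have
$$I(\omega_{[j,j+T)};\cF_j|\cE_j)\le H(\omega_{[j,j+T)}|\cR,\omega_{[0,j)})-hT\to0\quad\text{as }j\to\infty.$$
By Pinsker's inequality, $\E\|\chi_j-\chi_j'\|\to0$, where $\|\cdot\|$ is total variation. The joint law of $Z_j$ and $\omega_{[j,j+T)}$ given $\cE_j$ is the conditional expectation of the product of the Dirac mass at $Z_j$ with $\chi_j$. Its mean distance from $\nu_j\times\chi_j'$, and hence from $\nu_j\times\chi_j$, therefore tends to zero. The phases and $\omega_{[j,j+T)}$ determine $Y_j$ up to $O(2^{-T})$. By continuity of entropy on a finite alphabet, for large $j$ we get
\begin{equation}\label{eq independence}
H([Z_j+Y_j]_T|\cE_j)\ge\E H\big((\lambda\circ\sigma^j)*\nu_j,\cD_T\big)-O(1).
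\end{equation}

Let $\Omega_T$ be the exceptional event of Lemma \ref{lemma local growth}. Convolution decreases entropy by at most $O(1)$, and $H(\nu,\cD_T)\le eT$ for $\nu$ on $[0,1)^e$. So for every such $\nu$,
$$H(\lambda*\nu,\cD_T)\ge H(\lambda,\cD_T)-O(1)+\kappa\big(e^{-1}H(\nu,\cD_T)-\epsilon T-T1_{\Omega_T}\big).$$
By \eqref{eq independence} and Lemma \ref{lemma projections}(2), if $T$ is large enough then the terms of \eqref{eq chain} with $j$ large are at least
$$\delta T+\kappa\big(e^{-1}\E H(\nu_j,\cD_T)-3\epsilon T\big).$$
Finally, $I(\omega_{[0,N)};\cF_0|\cE)\le I(\omega_{[0,N)};\cF_0|\cR)=o(N)$ by \eqref{eq past}, so
$$\sum_j\E H(\nu_j,\cD_T)\ge H([Z]_N|\cE,\omega_{[0,N)})-O(T)\ge H([Z]_N|\cE)-o(N).$$
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop hidden}]
Write $\pi_SG_n=Z'+Z$ with $Z'\in\Z^e$ and $Z\in[0,1)^e$, and let $\cE\subset\cF_n$ be generated by $\cR$ and $Z'$. By \eqref{eq renormalization}, $2^nY_0=Z'+Z+Y_n$. In particular $Z'$ and $[Y_0]_n$ almost determine each other. By Lemma \ref{lemma projections}(2), $H(Z'|\cR)=\delta n+o(n)$ and
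$$H([Z+Y_n]_{Cn}|\cE)\le H([Y_0]_{n+Cn}|\cR)-H(Z'|\cR)+O(1)=\delta Cn+o(n).$$
Apply Lemma \ref{lemma global growth}, shifted by $n$, with $N=Cn$. Since $\epsilon$ is arbitrary, $H([Z]_{Cn}|\cE)=o(n)$. Hence $H([\pi_SG_n]_{Cn}|\cR)=\delta n+o(n)$. It remains to note that $H(P_n,Q_n|\cR)\ge hn$ and $h-\delta=\gamma_S$.
\end{proof}

\section{Proof of Theorem \ref{main theorem 2}}\label{sec proof 2}

\subsection{Proof of Proposition \ref{prop linear}}

Among the subspaces $S\supset L$ satisfying
\begin{equation}\label{eq choice of S}
\gamma_S\ge\gamma_L+\dim S-1,
\end{equation}
which include $L$ itself, choose one of maximal dimension. Given $\cR$, the images of $P_n$ and $Q_n$ under a projection to $w$ coordinates take at most $2^{(\Delta_w+o(1))n}$ pairs of values. In particular $h\le\Delta_d$. If $S=\R^d$, then $\gamma_S=h$ and \eqref{eq choice of S} gives $\gamma_L\le\Delta_d-d+1$, as required.

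Assume now that $l=\dim S<d$. By maximality, \eqref{eq unsaturated} holds. Let $W_n$ be the linear span of
$$\Lambda_n=\{z\in\Z^d:\ |z|\le4^n,\ |\pi_Sz|\le2^{-3dn}\},$$
and put $w_n=\dim W_n$. We claim that
\begin{equation}\label{eq rank bound}
\gamma_S\le\Delta_{w_n}\quad\text{for all large }n.
\end{equation}
For fixed $z,z'$, the inequality
\begin{equation}\label{eq separation}
|\pi_S(\alpha_nz+\beta_nz')|\ge2^{-5dn}\max\{|\pi_Sz|,|\pi_Sz'|\}
\end{equation}
can fail only if $\beta_n/\alpha_n$ lies in a certain interval of length $O(2^{-5dn})$. There are $O(2^{4dn})$ pairs of integer vectors of norm at most $4^n$. By Lemma \ref{lemma slope}, \eqref{eq separation} holds for all these pairs on an event in $\cR$ of probability $1-o(1)$.

On this event, two values of $(P_n,Q_n)$ which give the same $[\pi_SG_n]_{9dn}$ differ by an element of $\Lambda_n\times\Lambda_n$. Some projection to $w_n$ coordinates is injective on $W_n$. So the phases and $[\pi_SG_n]_{9dn}$ leave at most $2^{(\Delta_{w_n}+o(1))n}$ possibilities for $(P_n,Q_n)$. Off the event there are at most $2^{O(n)}$ possibilities. Proposition \ref{prop hidden} now gives $\gamma_S\le\Delta_{w_n}+o(1)$. This implies \eqref{eq rank bound}, since $w_n$ takes finitely many values.

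Next we compare consecutive scales, as in the argument of Solomyak and Shmerkin for \cite[Theorem 1.6]{H14}. The exterior product of any $l+1$ vectors in $\Lambda_n\cup\Lambda_{n+1}$ is integral and has norm $O(4^{ln}2^{-3dn})$, so it vanishes for large $n$. Hence $\dim(W_n+W_{n+1})\le l$.

Suppose that $w_n=l$ for all large $n$. Then $W_n$ is eventually a fixed rational subspace $W$ of dimension $l$. By Cramer's rule, a fixed integer vector $z\in W$ is a combination of $l$ vectors of $\Lambda_n$ with coefficients $O(4^{ln})$. Thus $|\pi_Sz|=O(4^{ln}2^{-3dn})$ for all large $n$, and $z\in S$. So $S=W$ is a proper rational subspace containing $L$, contrary to the hypothesis.

Therefore $w_n\le l-1$ for infinitely many $n$. For such large $n$, \eqref{eq choice of S} and \eqref{eq rank bound} give
$$\gamma(L)\le\gamma_L\le\gamma_S-l+1\le\Delta_{w_n}-w_n\le\Gamma(\bA,\bB).\eqno\square$$

\subsection{From linear slices to slopes}

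Let $U(\bA,\bB)$ be the set of $u\ne0$ such that $ux\in\bB$ for some $x\in\bA$ whose coordinates are linearly independent over $\Q$.

\begin{proposition}\label{prop slopes}
For a $p$-set $\bA$ and a $q$-set $\bB$ in $\R^d$, we have $\pd U(\bA,\bB)\le\Gamma(\bA,\bB)$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(\bA,\bB)$. Replacing $\bB$ by $-\bB$ does not change $\Gamma$, so it suffices to treat negative slopes. Fix $\epsilon>0$, $u_0<0$ and a vector $x_0$ with coordinates linearly independent over $\Q$. We shall find a neighbourhood $\mathcal M$ of $(x_0,u_0x_0)$ in the manifold $\{(x,ux):x\ne0\}$ such that
$$\bd E\le\Gamma+2\epsilon,\qquad\text{where }E=\mathcal M\cap(\bA\times\bB).$$
This suffices, because countably many such neighbourhoods cover all the points in question, and $u$ is a smooth function on the manifold.

Let $L=\R x_0$. By Proposition \ref{prop linear}, $M_m(L)\le2^{(\Gamma+\epsilon)m}$ for large $m$. Fix such an $m$. For two points $(x,y)=(x,ux)$ and $(x',y')=(x',u'x')$ of $\mathcal M$,
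$$(y-u_0x)-(y'-u_0x')=(u-u')x_0+(u-u')(x-x_0)+(u'-u_0)(x-x').$$
If $\mathcal M$ is small enough and the two points lie in one cube $D\in\cD_n$, this vector is within $2^{-n-m}$ of $L$.

For large $n$, choose integers $i,j\ge0$ with
$$\alpha=2^n|u_0|p^{-i}\in[1,p],\qquad\beta=2^nq^{-j}\in[1,q].$$
The image of $E\cap D$ under $(x,y)\mapsto(\xi,\eta)=(p^ix,q^jy)$ has bounded diameter, so it is covered by $O(1)$ integer translates of $K$. On this image, $\alpha\xi+\beta\eta=2^n(y-u_0x)$ stays within $2^{-m}$ of one translate of $L$. Hence
$$N_{n+m}(E)\le C_0M_m(L)N_n(E),$$
where $C_0$ does not depend on $m$ or $n$. We may take $m$ so large that $C_0\le2^{\epsilon m}$, and iteration finishes the proof.
\end{proof}

\subsection{Conclusion}

Let $d=k-1$ and
$$\bA=\{(x_1-x_0,\dots,x_d-x_0):\ x_0,\dots,x_d\in A+\Z\}.$$
Define $\bB$ from $B$ in the same way. These are a $p$-set and a $q$-set. Affine independence over $\Q$ is preserved by invertible affine maps of $\R$, so $E_k^*\subset U(\bA,\bB)$.

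A projection of $\bA\cap[0,1]^d$ to $w$ coordinates is covered by finitely many Lipschitz images of $A^{w+1}$, and likewise for $\bB$. Thus $\Delta_w\le(w+1)s$. Since $s<1$,
\begin{equation}\label{eq proper subspaces}
\Delta_w-w\le s-w(1-s)\le2s-1\quad\text{for }w\ge1,
\end{equation}
while $\Delta_d-d+1\le2-k(1-s)$. Proposition \ref{prop slopes} gives the bound on $\pd E_k^*$. An uncountable set of real numbers contains $k$ affinely independent points for every $k$, and the last assertion of the theorem follows. \qed

\section{Rational configurations in an invariant set}\label{sec patterns}

A finite set $F\subset\Z^d$ is \emph{in general position} if any $d+1$ of its points are affinely independent. For finite $F\subset\Z^d$, define the $p$-set
$$\bA_F=\{x\in\R^d:\ \text{there is }t\in\R\text{ with }t+\rho\cdot x\in A+\Z\text{ for all }\rho\in F\},$$
and define $\bB_F$ similarly.

\begin{proposition}\label{prop patterns}
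For every $d\ge1$ and $\epsilon>0$ there is $k=k(A,d,\epsilon)$ such that every $F\subset\Z^d$ in general position with $\sharp F\ge k$ satisfies
$$\bd\bA_F\le d(\hd A+3\epsilon).$$
\end{proposition}

The same holds for $B$. In this section logarithms and entropies are in base $p$. Put $a=\hd A$, and fix an integer $J\ge\max\{d,1/\epsilon\}$. Fix an integer $T$ so large that $\lfloor p^Ty\rfloor\bmod p^T$ takes at most $p^{(a+\epsilon)T}$ values for $y\in A+\Z$. We also require $\epsilon T$ to exceed a constant, depending only on $p$ and $d$, which arises in Lemma \ref{lemma step}.

A \emph{star} is a sequence of distinct points $y_0,\dots,y_J\in\R^d$ such that the vectors $z_j=y_j-y_0$ satisfy
$$|z_{j+1}|\ge p^T|z_j|\quad\text{and}\quad\Big|\frac{z_j}{|z_j|}-\frac{z_J}{|z_J|}\Big|\le p^{-T}\qquad(1\le j<J).$$

\begin{lemma}\label{lemma star}
There is $k=k(p,d,T,J)$ such that every finite subset of $\R^d$ with at least $k$ points contains a star.
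\end{lemma}

\begin{proof}
Every finite set has a subset which contains a fixed proportion of its points and whose diameter is smaller by a factor $2p^T$. For any given $M$ and large $k$, iteration gives sets $F_1\supset\dots\supset F_M$ with at least two points each. Take $y_0\in F_M$, and in each $F_i$ a point at distance at least $\frac12{\rm diam}\,F_i$ from $y_0$. Consecutive distances have ratio at least $p^T$. If $M$ is large, then $J$ of the directions are within $p^{-T}$ of each other.
\end{proof}

Fix $F$ in general position with $\sharp F\ge k$, and put $b=\bd\bA_F$. Along a sequence $n\to\infty$ there are finitely supported random variables $x\in\bA_F\cap[0,1]^d$ with $H(\lfloor p^nx\rfloor)=bn+o(n)$. Choose $t=t(x)$ as in the definition of $\bA_F$. For an invertible matrix $g$, put
$$\Phi_n(g)=\frac1n\sum_{i=0}^{n-1}H(\lfloor p^igx\rfloor).$$
The next lemma finds, for any $g$, one direction in which $T$ further digits of $gx$ cost little more than $aT$.

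\begin{lemma}\label{lemma step}
There is a constant $C_1$, depending on $F$ and $T$, such that for every $g$ with $\det g>0$ there is a matrix $g'$, independent of $n$, with
\begin{gather}
\det g'=p^T\det g,\qquad\|g'\|\le\|g\|+C_1(\det g)^{1/d},\label{eq step norm}\\
\Phi_n(g')\le\Phi_n(g)+(a+3\epsilon)T+o(1)\quad\text{as }n\to\infty.\label{eq step entropy}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\rho_0,\dots,\rho_J\in F$ whose images under $(g^\top)^{-1}$ form a star, with vectors $z_1,\dots,z_J$. Then $(\rho_j-\rho_0)\cdot x=z_j\cdot gx$. Put
$$\mathbf n=z_J/|z_J|,\qquad g'=\big(\mathrm{Id}+(p^T-1)\mathbf n\mathbf n^\top\big)g.$$
Clearly $\det g'=p^T\det g$. By general position, the vectors $\rho_j-\rho_0$ span $\R^d$. Since $z_J$ is the longest of their images, $|z_J|\ge c\|g^{-1}\|\ge c(\det g)^{-1/d}$ with $c=c(F)>0$. Now \eqref{eq step norm} follows from
$$\|g'-g\|\le p^T|g^\top\mathbf n|=p^T|\rho_J-\rho_0|/|z_J|.$$

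In the rest of the proof, implied constants depend only on $p$ and $d$. Let $\cG_i$ be the $\sigma$-algebra generated by $\lfloor p^igx\rfloor$; it increases with $i$. For $l\ge0$ and $\rho\in F$, let
$$D_l(\rho)=\lfloor p^{l+T}(t+\rho\cdot x)\rfloor\bmod p^T.$$
Since $p^l(t+\rho\cdot x)\in A+\Z$, we have $H(D_l(\rho))\le(a+\epsilon)T$.

Put $\ell_j=\lfloor\log|z_j|\rfloor$, so that $\ell_{j+1}\ge\ell_j+T$. Fix $1\le j\le J$ and $i\ge\ell_j$. Let $l=i-\ell_j$ and
$$V=\lfloor p^{l+T}(\rho_j-\rho_0)\cdot x\rfloor=\lfloor p^{T-\ell_j}z_j\cdot p^igx\rfloor.$$
We make three observations.
\begin{itemize}
\item[(i)] $\cG_{i+T}$ almost determines $V$.
\item[(ii)] $\cG_i$ and $V$ almost determine $\lfloor p^ig'x\rfloor$. Indeed, let $\zeta\in[0,1)^d$ be the fractional part of $p^igx$. These data determine $p^T\zeta\cdot z_j/|z_j|$ up to $O(1)$, and hence also $p^T\zeta\cdot\mathbf n$.
\item[(iii)] $\cG_i$, $D_l(\rho_0)$ and $D_l(\rho_j)$ almost determine $V$. Indeed, $\cG_i$ confines $V$ to an interval of length $O(p^T)$, and $V\equiv D_l(\rho_j)-D_l(\rho_0)+O(1)\pmod{p^T}$.
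\end{itemize}
It follows that
\begin{align*}
H(\lfloor p^ig'x\rfloor|\cG_i)&\le H(V|\cG_i,D_l(\rho_0))+I(V;D_l(\rho_0)|\cG_i)+O(1)\\
&\le(a+\epsilon)T+\big(H(D_l(\rho_0)|\cG_{l+\ell_j})-H(D_l(\rho_0)|\cG_{l+\ell_j+T})\big)+O(1).
\end{align*}
For fixed $l$, the intervals $[l+\ell_j,l+\ell_j+T)$ are disjoint. The differences in parentheses are therefore non-negative, and their sum over $j$ is at most $H(D_l(\rho_0))\le T$. Averaging over $i<n$ and $j\le J$ gives
$$\Phi_n(g')-\Phi_n(g)\le(a+\epsilon)T+T/J+O(1)+o(1).$$
By the choice of $J$ and $T$, this is \eqref{eq step entropy}.
\end{proof}

We now iterate. The successive changes of norm are in the spirit of Forster's construction of radial isotropic position \cite{Forster}.

\begin{proof}[Proof of Proposition \ref{prop patterns}]
Let $g_0=\mathrm{Id}$ and $g_{m+1}=g_m'$. By \eqref{eq step norm}, $\det g_m=p^{mT}$ and $\|g_m\|=O(p^{mT/d})$. Here and below, implied constants may depend on $F$ and $T$, but not on $m$ or $n$. All singular values of $g_m$ are thus comparable to $p^{mT/d}$. With $r=\lfloor mT/d\rfloor$, the vector $\lfloor p^ig_mx\rfloor$ almost determines $\lfloor p^{i+r}x\rfloor$. As $n\to\infty$,
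$$\Phi_n(g_m)-\Phi_n(g_0)\ge\frac1n\sum_{i=0}^{r-1}\big(H(\lfloor p^{n+i}x\rfloor)-H(\lfloor p^ix\rfloor)\big)-O(1)\ge rb-O(1)-o(1).$$
Comparison with \eqref{eq step entropy} gives $\lfloor mT/d\rfloor b\le(a+3\epsilon)mT+O(1)$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main theorem 1}}\label{sec proof 1}

We need one elementary fact. Given $r$ and $k'>r$, every sufficiently large finite subset of $\Q^r$ contains $k'$ points which are in general position in their affine span. This is clear for $r=1$. For larger $r$, we may assume that the set spans $\Q^r$, and we extend an affine basis to a maximal subset in general position. If this subset has fewer than $k'$ points, the whole set is covered by the boundedly many hyperplanes which it spans. One of them contains many points, and induction applies.

Fix $\epsilon>0$ with $s+6\epsilon<1$, and an integer $r$ with $2-(r+2)(1-s)\le0$. By Theorem \ref{main theorem 2},
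$$\pd E_{r+2}^*\le\max\{0,2s-1\}\le s.$$
Let $k'>r$ exceed the constants of Proposition \ref{prop patterns} for $A$, for $B$ and for all $d\le r$. Let $k$ be large enough for the fact above.

Take $u\in E_k\setminus E_{r+2}^*$. For some $v$ there are $k$ points of $A$ which are mapped into $B$ by $y\mapsto uy+v$. They span a $\Q$-affine subspace of $\R$ of dimension at most $r$. Among them, choose $k'$ points in general position in their $\Q$-affine span. Let $d\in\{1,\dots,r\}$ be the dimension of this span, and let $a_0,\dots,a_d$ be $d+1$ of the chosen points. For a suitable positive integer $N$ and
$$x=N^{-1}(a_1-a_0,\dots,a_d-a_0),$$
the chosen points are $a_0+\rho\cdot x$, $\rho\in F$, where $F\subset\Z^d$. The set $F$ has $k'$ points, is in general position, and contains $0$ and $N$ times each standard basis vector. The coordinates of $x$ are linearly independent over $\Q$, $x\in\bA_F$, and $ux\in\bB_F$. Hence $u\in U(\bA_F,\bB_F)$.

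We estimate $\Gamma(\bA_F,\bB_F)$. For $x\in\bA_F$ there is $t$ with $t,t+Nx_1,\dots,t+Nx_d\in A+\Z$. So a projection of $\bA_F\cap[0,1]^d$ to $w$ coordinates is covered by finitely many Lipschitz images of $A^{w+1}$, and likewise for $\bB_F$. Thus $\Delta_w\le(w+1)s$, and \eqref{eq proper subspaces} holds. By Proposition \ref{prop patterns},
$$\Delta_d-d+1\le d(s+6\epsilon)-d+1\le s+6\epsilon.$$
Proposition \ref{prop slopes} gives $\pd U(\bA_F,\bB_F)\le s+6\epsilon$. There are countably many sets $F$, so $\pd E_k\le s+6\epsilon$. As $\epsilon$ can be taken arbitrarily small, the theorem follows. \qed

\section{Proofs of the remaining statements}\label{sec remaining}

\begin{proof}[Proof of Corollary \ref{cor every slope}]
Choose $k_0$ such that $E_{k_0}$ is Lebesgue null, and let $k=9k_0$. Fix $m$. Let $E$ be the set of $u'$ with $1\le|u'|\le p$ for which there are $x_1,\dots,x_k\in A+\Z$ and $y_1,\dots,y_k\in B+\Z$ satisfying
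$$y_i-y_j=u'(x_i-x_j),\qquad q^{-m}\le|y_i-y_j|\le1\qquad(i\ne j).$$
By periodicity the points can be taken in $[0,2]$, so $E$ is compact. The $x_i$ lie in at most three integer translates of $A$, and the $y_i$ in at most three of $B$. Hence $E\subset E_{k_0}$, and $E$ is null.

Given $u\ne0$ and large $n$, choose $i\ge0$ so that $u_n=uq^np^{-i}$ satisfies $1\le|u_n|<p$. Then
$$q^n\big((uA+v)\cap B\big)\subset\big(u_n(A+\Z)+q^nv\big)\cap(B+\Z).$$
If the conclusion fails at $n$ for some $v$, then $u_n\in E$. The sequence $\log_p|u_n|$ is an orbit of an irrational rotation, so it visits a compact null set with frequency zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor orbit}]
By \cite[Proposition 9.3]{Wu}, every closed $T_p$-invariant set is contained in a set of arbitrarily close dimension which is defined by restricting the digits in some base $p^i$. The same holds for $q$. There are countably many pairs $(A',B')$ of such digit sets with $\hd A'+\hd B'<1$, and Theorem \ref{main theorem 1} applies to each of them. So for almost every $u$, all the sets $(uA'+v')\cap B'$ are finite. Any $x$ violating the inequality satisfies $x\in A'+\Z$ and $ux+v\in B'+\Z$ for one of these pairs. For each $v$ there are only countably many such $x$.
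\end{proof}

The following example uses a standard way of building small sets that contain many patterns; compare \cite{EK}.

\begin{proposition}\label{prop sharp}
For every $k\ge2$ there are $A$ and $B$ with $s=1-1/k$ and $E_k^*=\R\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $A$ consist of the numbers whose base $p$ expansions belong to a fixed Sturmian subshift of $\{0,1\}^\N$. It is uncountable and has dimension zero. Let $B$ consist of the numbers $\sum_{j\ge1}b_jq^{-j}$, $0\le b_j<q$, whose digits vanish along some residue class modulo $k$. It is closed and $T_q$-invariant, and has dimension $1-1/k$.

We claim that $B$ contains a translate of any set $0=y_1<\dots<y_k\le1/2$. Let $i(j)\in\{1,\dots,k\}$ be the residue of $j$ modulo $k$. Adding a multiple of $q^{-j}$ to $t$ can give the $j$-th digit of $t+y_{i(j)}$ any value, and changes no later digit of any $t+y_i$. Working from $j=N$ down to $j=1$, we find $t\in[0,1)$ such that the $j$-th digit of $t+y_{i(j)}$ vanishes for all $j\le N$. In particular $t<1/q$, so each $t+y_i$ lies in $[0,1)$ and is within $q^{-N}$ of $B$. Letting $N\to\infty$ proves the claim.

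For every $u\ne0$, the set $uA$ has an uncountable subset of diameter at most $1/2$. This subset contains $k$ points which are affinely independent over $\Q$, and a translate of them lies in $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin, \emph{A new dynamical proof of the Shmerkin--Wu theorem}, J. Mod. Dyn. 18 (2022).

\bibitem{CS} E. Corso and P. Shmerkin, \emph{Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$}, arXiv:2409.04608.

\bibitem{EK} P. Erd\H{o}s and S. Kakutani, \emph{On a perfect set}, Colloq. Math. 4 (1957).

\bibitem{Forster} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002).

\bibitem{F67} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967).

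\bibitem{F70} H. Furstenberg, \emph{Intersections of Cantor sets and transversality of semigroups}, in: Problems in Analysis, Princeton University Press, 1970.

\bibitem{H14} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014).

\bibitem{H15} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$}, arXiv:1503.09043.

\bibitem{JR} T. Jordan and A. Rapaport, \emph{Dimension of ergodic measures projected onto self-similar sets with overlaps}, Proc. Lond. Math. Soc. 122 (2021).

\bibitem{KT} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. 6 (1999).

\bibitem{Marstrand} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. 4 (1954).

\bibitem{Shmerkin} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019).

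\bibitem{SU} P. Shmerkin and S. Usuki, \emph{Markov-driven self-similar measures and non-homogeneous slicing}, arXiv:2611.00962.

\bibitem{SX} K. Simon and J.-C. Xiao, \emph{Coding multiplicity in self-similar sets on the line}, arXiv:2610.18392.

\bibitem{Wu} M. Wu, \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. 189 (2019).

\bibitem{Yu} H. Yu, \emph{An improvement on Furstenberg's intersection problem}, Trans. Amer. Math. Soc. 374 (2021).

\end{thebibliography}

\end{document}
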